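\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FS}{FS}
\newcommand{\seq}[1]{#1_1,\allowbreak #1_2,\allowbreak\dots}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}
\newcommand{\sees}{\vartriangleleft}
\newcommand{\smx}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\title[The largest partition regular family of proper IP sets]
{The largest partition regular family of proper infinite parallelepiped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a semigroup is a \emph{proper IP} set if it includes all finite sums
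of some injective sequence. It is \emph{Ramsey} if each of its finite colorings
has a monochromatic proper IP subset. Gadot and Tsaban determined the semigroups
in which every proper IP set is Ramsey.

We determine which sets are Ramsey in an arbitrary countable semigroup: those that
include the finite sums of a proper sequence, and those that include explicit
configurations of idempotents, called towers, of every finite height. In
particular, this classifies the countable semigroups in which Hindman's theorem
holds with distinct terms. For the other sets, towers give the number of colors
needed up to one, and exactly for sets of idempotents. Countability is essential:
some Ramsey semigroup of cardinality $\aleph_1$ has no countable Ramsey subset,
and if $V=L$, then no set of subsemigroups classifies the Ramsey semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem~\cite{Hind} finds, in any finite coloring of
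$\bbN=\{1,2,\dotsc\}$, infinitely many distinct numbers whose finite sums all have
one color. We study the question of which semigroups, and which subsets of
semigroups, can take the place of $\bbN$ in this statement.

Our notation follows Gadot and Tsaban~\cite{GT}. Semigroups are written
additively, but need not be commutative. Given a sequence $\seq{a}$ and a nonempty
finite set $F=\{i_1<\dotsb<i_m\}$, put $a_F:=a_{i_1}+\dotsb+a_{i_m}$, and let
$\FS(\seq{a})$ be the set of all these sums. The notation $F<G$ means
$\max F<\min G$. The sequences $a_{F_1},a_{F_2},\dotsc$ with $F_1<F_2<\dotsb$ are
the \emph{sumsequences} of $\seq{a}$. A sequence is \emph{proper}~\cite{T} if
$a_F\ne a_G$ whenever $F<G$. Proper sequences are injective, and their
sumsequences are proper. A \emph{proper IP} set is a superset of $\FS(\seq{a})$
for an injective sequence $\seq{a}$. The general form of Hindman's theorem reads as
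follows; see~\cite[Theorem~1.1]{GT} for its history.

\begin{theorem}\label{thm:H}
If a semigroup is finitely colored, then each sequence in it has a sumsequence
whose finite sums are all of one color.
\end{theorem}

The monochromatic set in this theorem may consist of a single idempotent. We are
interested in the sets where this can be avoided.

\begin{definition}
A subset $A$ of a semigroup is \emph{Ramsey} if every finite coloring of $A$ has a
monochromatic proper IP subset. If $A$ is not Ramsey, $\chi(A)$ is the least number
of colors in a coloring of $A$ with no such subset. The set $A$ is
\emph{degenerate} if it includes $\FS(\seq{a})$ for no proper sequence $\seq{a}$.
\end{definition}

For whole semigroups, the term \emph{Ramsey} is that of Kumar, Ross and
Singh~\cite{KRS}. A finite union of non-Ramsey sets is not Ramsey. Thus the Ramsey
sets form a partition regular family, and it is the largest such family consisting
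of proper IP sets. By Theorem~\ref{thm:H}, nondegenerate sets are Ramsey.

Golan and Tsaban~\cite{GoT} observed that the so-called moving semigroups are
Ramsey. Answering a question of Andrews and Goldbring~\cite{AG}, Gadot and
Tsaban~\cite[Theorem~3.14]{GT} proved that \emph{all} proper IP sets of a semigroup
are Ramsey if and only if all of them are nondegenerate, and that this happens if
and only if the semigroup omits subsemigroups of three explicit types. When one of
these subsemigroups is present, their theorem does not say which sets are Ramsey,
or whether the semigroup itself is. Degeneracy does not decide this. Let $T_k$ be
the semilattice of words over $\bbN$ of length at most $k$, under the operation of
longest common prefix. The union of disjoint copies of all $T_k$ with a common zero
is degenerate and Ramsey~\cite[Proposition~5.9]{GT}.

We decide the matter for each countable set separately. Our main result,
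Theorem~\ref{thm:main}, is that \emph{a countable subset of a semigroup is Ramsey
if and only if it is nondegenerate or includes a $k$-tower for every $k$}. A
$k$-tower is a family of idempotents, indexed by words in $k$ letters, that
satisfies three simple relations (Definition~\ref{def:tower}). The semilattice
$T_k$ includes one. The theorem is quantitative: if $k$ is the first height at
which a degenerate countable set $A$ has no tower, then $\chi(A)$ is $k$ or $k+1$.
Both values occur, and the first is correct when $A$ consists of idempotents.

One would like to drop the countability hypothesis, or at least to find some list
of subsemigroups that classifies all Ramsey semigroups. We show that the former is
impossible, and that the latter cannot be done in ZFC. For uncountable sets, what
remains is the less explicit criterion of Corollary~\ref{cor:fans}.

Section~\ref{sec:fans} uses a lemma of Gadot and Tsaban to reduce the problem, in
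every cardinality, to one about idempotents. Section~\ref{sec:towers} introduces
towers and proves Theorem~\ref{thm:main}. In Section~\ref{sec:sharp} we show that
towers cannot be replaced by the semilattices $T_k$, and that the theorem fails at
$\aleph_1$. In Section~\ref{sec:lists} we show that it also fails for uncountable
semilattices, and that the existence of a classifying set of subsemigroups is
independent of ZFC, relative to a strongly compact cardinal.

\section{Fans}\label{sec:fans}

Here we show that, inside a degenerate set, only one kind of proper IP set needs
attention. Semigroups in this section have arbitrary cardinality.

Idempotents carry their natural partial order: $e\le f$ if $e+f=f+e=e$.

\begin{definition}
A \emph{fan} with \emph{center} $e$ is a sequence $\seq{b}$ of idempotents, all
strictly above the idempotent $e$, such that $b_n+b_m=e$ for all $n<m$. A fan is
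\emph{monochromatic} if its terms and its center have the same color.
\end{definition}

Nothing is required of $b_m+b_n$ for $n<m$. The terms of a fan are distinct, and
$\FS(\seq{b})=\{e,\seq{b}\}$. Thus a monochromatic fan yields a monochromatic
proper IP set. Subsequences of fans are fans.

\begin{lemma}\label{lem:fan}
Let $\seq{b}$ be a fan with center $e$.
\begin{enumerate}
\item An idempotent $s\not\le e$ is below at most one term of the fan.
\item If $\seq{y}$ are idempotents with $e<y_n\le b_n$, then they form a fan with
center $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n<m$. If $s\le b_n,b_m$, then $s+e=s+b_n+b_m=s$ and $e+s=b_n+b_m+s=s$. This
gives~(1). For~(2), $y_n+y_m=y_n+b_n+b_m+y_m=y_n+e+y_m=e$.
\end{proof}

\begin{lemma}[{Gadot--Tsaban~\cite[Lemma~3.3]{GT}}]\label{lem:GT}
An injective sequence without proper sumsequences has an injective sumsequence
$\seq{b}$ for which the set $\set{b_F}{|F|\ge2}$ is finite.
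\end{lemma}

\begin{proposition}\label{prp:reduce}
Let $A$ be degenerate, and suppose that the idempotents of $A$ can be colored with
$k$ colors without a monochromatic fan. Then $\chi(A)\le k+1$. If $A$ consists of
idempotents, then $\chi(A)\le k$.
\end{proposition}

\begin{proof}
Give all nonidempotents of $A$, if there are any, one new color. Suppose that
$\seq{a}$ is injective and $\FS(\seq{a})\subseteq A$ is monochromatic. Take
$\seq{b}$ from Lemma~\ref{lem:GT}. By Ramsey's theorem, we may pass to a
subsequence with $b_n+b_m=s$ for all $n<m$. All multiples of $s$ lie in the finite
set $\set{b_F}{|F|\ge2}$, so one of them is idempotent. By the choice of the
coloring, all members of $\FS(\seq{a})$ are then idempotent. For $n\ge2$,
\[
b_n+s=b_n+b_n+b_{n+1}=s,\qquad s+b_n=b_{n-1}+b_n+b_n=s.
\]
Hence a tail of $\seq{b}$ is a monochromatic fan with center $s$, a contradiction.
\end{proof}

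\begin{corollary}\label{cor:fans}
A subset of a semigroup is Ramsey if and only if it is nondegenerate or every
finite coloring of its idempotents has a monochromatic fan.\qed
\end{corollary}

The next lemma will show that our examples are degenerate. It applies, in
particular, to every semilattice without infinite chains.

\begin{lemma}\label{lem:deg}
Let $\pi$ be a homomorphism from a semigroup $S$ to a semilattice $(P,\wedge)$
without infinite chains. Suppose that, when $\pi(x)=\pi(y)=r$, the sum $x+y$
depends only on $r$. Then $S$ is degenerate.
\end{lemma}

\begin{proof}
Let $\seq{a}$ be a sequence in $S$. For each $n$, the meets
$\pi(a_n)\wedge\dotsb\wedge\pi(a_m)$ have a constant value $r_n$ for large $m$.
Since $r_1\le r_2\le\dotsb$, these values are eventually equal to some $r$. So
there are intervals $F_1<F_2<F_3<F_4$ with $\pi(a_{F_i})=r$ for each $i$. Then
$a_{F_1\cup F_2}=a_{F_3\cup F_4}$.
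\end{proof}

\section{Towers and the classification of countable Ramsey sets}\label{sec:towers}

We now identify the obstruction to coloring a countable set of idempotents with $k$
colors and no monochromatic fan, and deduce the classification.

For $i\ge0$, let $W_i$ be the set of finite words over $\{1,\dotsc,i\}$, including
the empty word.

\begin{definition}\label{def:tower}
For $k\ge0$, a \emph{$k$-tower} is a family of idempotents $e_i(w)$, where
$0\le i\le k$ and $w\in W_k$, such that for all $w\in W_k$, $1\le i\le k$ and
$v\in W_i$:
\begin{itemize}
\item[(T1)] $e_i(w)<e_{i-1}(w)$;
\item[(T2)] $e_i(wv)=e_i(w)$;
\item[(T3)] $e_0(w)+e_0(wiv)=e_i(w)$.
\end{itemize}
The elements $e_0(w)$ are the \emph{tops} of the tower.
\end{definition}

A $0$-tower is an idempotent, and a $1$-tower is a fan with its center. To get a
$k$-tower in $T_k$, let $n_i(w)$ be one more than the number of occurrences of $i$
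in $w$ that are followed by no larger letter anywhere later in $w$. Then take
$e_i(w):=n_k(w)\,n_{k-1}(w)\dotsm n_{i+1}(w)$.

The pattern of words in (T3) is borrowed from the $[i]$-chains in the work of
Avil\'es and Todorcevic on analytic multiple gaps~\cite{AT,Av}. We do not use their
results.

\begin{lemma}\label{lem:lower}
Every coloring of a $k$-tower with at most $k$ colors has a monochromatic fan.
\end{lemma}

\begin{proof}
Take a coloring with no monochromatic fan. We show, by induction on $i\le k$, that
for each $u\in W_k$ there is $v\in W_i$ such that $e_0(uv),\dotsc,e_i(uv)$ have
distinct colors. The case $i=k$ gives the lemma, and the case $i=0$ is trivial.

Let $i\ge1$. By the induction hypothesis, there are $v_n\in W_{i-1}$ such that, for
$w_1:=uv_1$ and $w_{n+1}:=w_n\,i\,v_{n+1}$, the elements
$e_0(w_n),\dotsc,e_{i-1}(w_n)$ have distinct colors for each $n$. By (T2),
$e_i(w_n)=e_i(u)$ for all $n$. By (T1) and (T3), the elements $e_0(w_n)$ form a fan
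with center $e_i(u)$. By Lemma~\ref{lem:fan}(2), so do the elements $e_j(w_n)$, for
each $j<i$. Each of these $i$ fans has only finitely many terms with the color of
its center. Thus $w_n$ is as required for large $n$.
\end{proof}

For the converse, fix until the end of Lemma~\ref{lem:extract} a countable set $A$
of idempotents and an injection $\iota\colon A\to\bbN$. For $e\in A$, let $N(e)$ be
the set of all $x\in A$ with $x>e$ such that
\[
s\le x\ \text{ implies }\ s\le e,\qquad
\text{for all $s\in A$ with $\iota(s)\le\iota(e)$.}
\]

\begin{lemma}\label{lem:N}
Let $e,f,x\in A$.
\begin{enumerate}
\item If $x\in N(e)$, then $\iota(e)<\iota(x)$.
\item If $x\in N(e)\cap N(f)$ and $\iota(e)<\iota(f)$, then $f\in N(e)$.
\item All but finitely many terms of a fan in $A$ with center $e$ lie in $N(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, taking $s:=x$ gives $x\le e$.

(2) Since $e\le x$ and $x\in N(f)$, we have $e\le f$, and so $e<f$. If
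$\iota(s)\le\iota(e)$ and $s\le f$, then $s\le x$, and so $s\le e$.

(3) Apply Lemma~\ref{lem:fan}(1) to the finitely many $s$ with
$\iota(s)\le\iota(e)$.
\end{proof}

\begin{definition}
A subset of $A$ is \emph{$e$-small} if there is no fan with center $e$ whose terms
all lie in it. A \emph{selection} is a family $U=(U_e)_{e\in A}$ in which each
$U_e$ is $e$-small. For $x\in A$, let
\[
R_U(x):=\set{e\in A}{x\in N(e)\setminus U_e}.
\]
For $X\subseteq B\subseteq A$ and $k\ge0$, the set $X$ is \emph{$k$-large in $B$}
if for every selection $U$ there is $x\in X$ with $|R_U(x)\cap B|\ge k$.
\end{definition}

A fan with center $e$ has only finitely many terms in an $e$-small set. In
particular, finite unions of $e$-small sets are $e$-small.

\begin{lemma}\label{lem:greedy}
Let $k\ge1$. If $A$ is not $k$-large in $A$, then it has a coloring with $k$ colors
and no monochromatic fan.
\end{lemma}

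\begin{proof}
Take a selection $U$ with $|R_U(x)|<k$ for all $x$. Color the elements in the order
given by $\iota$. By Lemma~\ref{lem:N}(1), the members of $R_U(x)$ are colored
before $x$, and we give $x$ a color that none of them has. By
Lemma~\ref{lem:N}(3), a fan with center $e$ has a term in $N(e)\setminus U_e$. The
color of this term differs from that of $e$.
\end{proof}

\begin{lemma}\label{lem:extract}
If $X$ is $k$-large in $B$, then $B$ includes a $k$-tower whose tops lie in $X$.
\end{lemma}

\begin{proof}
We use induction on $k$. A $0$-large set is nonempty, which settles the case $k=0$.
Let $k\ge1$.

\begin{claim}\label{clm:base}
There is $e\in B$ such that, for every selection $U$, some $x\in X$ satisfies
$e\in R_U(x)$ and $|R_U(x)\cap B\cap N(e)|\ge k-1$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, for each $e\in B$ choose a selection $U^e$ for which there is no such
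$x$. The finite unions
\[
U_f:=\bigcup\set{U^e_f}{e\in B,\ \iota(e)\le\iota(f)}
\]
form a selection. Take $x\in X$ with $|R_U(x)\cap B|\ge k$, and let $e$ be the
member of $R_U(x)\cap B$ with $\iota(e)$ least. Each $f\in R_U(x)\cap B$ has
$U^e_f\subseteq U_f$, and thus belongs to $R_{U^e}(x)$. If $f\ne e$, it also
belongs to $N(e)$, by Lemma~\ref{lem:N}(2). This contradicts the choice of $U^e$.
\end{proof}

Fix such an $e$. Put $B':=B\cap N(e)$ and $X':=X\cap N(e)$, and let
\[
r_U(y):=|R_U(y)\cap B'|.
\]

\begin{claim}\label{clm:diag}
For all selections $V^1,V^2,\dotsc$, there is a fan $\seq{b}$ in $X'$ with center
$e$ such that, for each $n$, we have $r_{V^n}(b_m)\ge k-1$ for all large $m$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $U_f:=\bigcup_{n\le\iota(f)}V^n_f$ and $Y:=\set{y\in X'}{r_U(y)\ge k-1}$.
Suppose that $Y$ is $e$-small. Replacing $U_e$ by $Y$ gives a selection with the
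same function $r_U$, since $e\notin B'$. For this selection, Claim~\ref{clm:base}
gives $x\in X'\setminus Y$ with $r_U(x)\ge k-1$, which is absurd. So there is a fan
$\seq{b}$ in $Y$ with center $e$.

Fix $n$. By Lemma~\ref{lem:fan}(1), for large $m$ no $f\in B'$ with $\iota(f)<n$ is
below $b_m$. For such $m$, every $f\in R_U(b_m)\cap B'$ has $V^n_f\subseteq U_f$,
and hence belongs to $R_{V^n}(b_m)$.
\end{proof}

Let $\Sigma_0$ be the set of all finite sequences $(y_1,\dotsc,y_n)$ in $X'$,
including the empty one, such that $y_i+y_j=e$ for $i<j$.

\begin{claim}\label{clm:tree}
There is a set $\Sigma\subseteq\Sigma_0$, containing the empty sequence, such that
for each $\sigma\in\Sigma$ the set $\set{y}{\sigma^\frown y\in\Sigma}$ is
$(k-1)$-large in $B'$.
\end{claim}

\begin{proof}[Proof of the claim]
We use the rank argument familiar from the determinacy of open games. Let
$\Sigma_{\alpha+1}$ consist of those $\sigma\in\Sigma_\alpha$ for which
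$\set{y}{\sigma^\frown y\in\Sigma_\alpha}$ is $(k-1)$-large in $B'$, and take
intersections at limit ordinals. These sets stabilize at a set $\Sigma$. It
remains to show that the empty sequence $\sigma_0$ is in $\Sigma$. Suppose not.

Each $\sigma\in\Sigma_0\setminus\Sigma$ has a \emph{rank} $\alpha$, defined by
$\sigma\in\Sigma_\alpha\setminus\Sigma_{\alpha+1}$. Choose a selection $V^\sigma$
such that $r_{V^\sigma}(y)<k-1$ whenever $\sigma^\frown y\in\Sigma_\alpha$. Apply
Claim~\ref{clm:diag} to the countably many selections $V^\sigma$, obtaining a fan
$\seq{b}$. Suppose that $\sigma_j\in\Sigma_0\setminus\Sigma$ is a finite
subsequence of this fan. Choose a later term $b_m$ with
$r_{V^{\sigma_j}}(b_m)\ge k-1$, and let $\sigma_{j+1}:={\sigma_j}^\frown b_m$. Then
$\sigma_{j+1}\in\Sigma_0\setminus\Sigma$, and its rank is smaller than that of
$\sigma_j$. This produces an infinite decreasing sequence of ordinals.
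\end{proof}

For each $\sigma\in\Sigma$, the induction hypothesis provides a $(k-1)$-tower
$(e^\sigma_i(v))$ in $B'$ such that $\sigma^\frown e^\sigma_0(v)\in\Sigma$ for all
$v\in W_{k-1}$. A word $w\in W_k$ has a unique form
\[
w=v_1\,k\,v_2\,k\dotsm k\,v_n,\qquad n\ge1,\quad v_1,\dotsc,v_n\in W_{k-1}.
\]
Let $\sigma_0$ be empty, and let
$\sigma_j:={\sigma_{j-1}}^\frown e_0^{\sigma_{j-1}}(v_j)\in\Sigma$ for
$1\le j\le n$. Define
\[
e_i(w):=e_i^{\sigma_{n-1}}(v_n)\quad(i<k),\qquad e_k(w):=e.
\]
For $i<k$, appending a word from $W_i$ to $w$ changes only $v_n$, so (T1)--(T3) are
inherited from the tower indexed by $\sigma_{n-1}$. For $i=k$, (T1) holds since
$B'\subseteq N(e)$, and (T2) is clear. Finally, the sequence in $\Sigma$ associated
with a word $wkv$ properly extends $\sigma_n$. Its $n$th term is $e_0(w)$ and its
last term is $e_0(wkv)$, so the sum of these two elements is $e$. This is (T3).
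\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a nonempty countable subset of a semigroup. The following are
equivalent:
\begin{enumerate}
\item Every finite coloring of $A$ has a monochromatic proper IP subset.
\item The set $A$ includes $\FS(\seq{a})$ for a proper sequence $\seq{a}$, or it
includes a $k$-tower for every $k$.
\end{enumerate}
If these assertions fail and $k\ge1$ is least such that $A$ includes no $k$-tower,
then
\[
k\le\chi(A)\le k+1,
\]
and $\chi(A)=k$ if $A$ consists of idempotents.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:H} and Lemma~\ref{lem:lower} show that (2) implies (1). Suppose
that (2) fails, and let $k$ be as in the statement. By Lemmas~\ref{lem:extract}
and~\ref{lem:greedy}, the idempotents of $A$ can be colored with $k$ colors and no
monochromatic fan. Proposition~\ref{prp:reduce} shows that (1) fails, and gives the
upper bounds. The lower bound is trivial for $k=1$. For $k\ge2$, apply
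Lemma~\ref{lem:lower} to a $(k-1)$-tower in $A$.
\end{proof}

Both values of $\chi(A)$ occur for every $k$. The theorem gives $\chi(T_{k-1})=k$,
where $T_0$ is a singleton. For the other value, let $\pi\colon T_k\to T_{k-1}$
truncate words to length at most $k-1$, and give the set $T_k$ the new operation
$x+y:=\pi(x)\wedge\pi(y)$. This semigroup is degenerate by Lemma~\ref{lem:deg}.
Its idempotents form $T_{k-1}$, so it has a $(k-1)$-tower and no $k$-tower. Sums of
two or more distinct elements are the same as in $T_k$. Hence so are the proper IP
sets, and $k+1$ colors are needed.

\section{Sharpness of the classification}\label{sec:sharp}

We give two examples showing that Theorem~\ref{thm:main} cannot be simplified or
extended in the obvious ways. Both rest on a device that destroys prescribed fans
in a semilattice without creating new idempotents.

\begin{lemma}\label{lem:device}
Let $(P,\wedge)$ be a semilattice without infinite chains, and let
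$Z\subseteq P\times P$. There is a degenerate semigroup $S$, generated by its
idempotents, whose poset of idempotents is $P$, with the following property. For
$u,v\in P$, if there is $(s,t)\in Z$ with
\begin{equation}\label{eq:kill}
s\le u,\qquad t\le v,\qquad s\not\le v,\qquad t\not\le u,
\end{equation}
then $u+v$ is not idempotent. Otherwise, $u+v=u\wedge v$.
\end{lemma}

\begin{proof}
The matrices
\[
I=\smx{1&0\\0&1},\quad \alpha=\smx{1&1\\0&0},\quad\beta=\smx{0&0\\0&1},\quad
O=\smx{0&0\\0&0},\quad \nu=\smx{0&1\\0&0}
\]
form a monoid $M$ under multiplication. The first four are idempotent,
$\alpha\beta=\nu$, and $\beta\alpha=\nu^2=O$. For $z=(s,t)\in Z$ and $u\in P$, let
$\varphi_z(u)$ be the idempotent of $M$ whose diagonal entries are the truth values
of $s\le u$ and $t\le u$. Let $S$ be the subsemigroup of $P\times M^Z$ generated by
the idempotents $\bar u:=(u,(\varphi_z(u))_{z\in Z})$.

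Diagonals of triangular matrices multiply entrywise. So if $x\in S$ has first
coordinate $r$, then its $z$-coordinate has the same diagonal as $\varphi_z(r)$. It
is therefore equal to $\varphi_z(r)$, except that it may be $\nu$ when
$\varphi_z(r)=O$. Consequently, $x+y=\bar r$ whenever $x$ and $y$ both have first
coordinate $r$. Thus the elements $\bar r$ are the only idempotents, and $S$ is
degenerate by Lemma~\ref{lem:deg}.

We have $\varphi_z(u)\varphi_z(v)=\nu$ exactly when $\varphi_z(u)=\alpha$ and
$\varphi_z(v)=\beta$, which is~\eqref{eq:kill}. This never happens for comparable
$u$ and $v$, so $\bar u\le\bar v$ if and only if $u\le v$. Identify $\bar u$ with
$u$.
\end{proof}

\begin{proposition}
There is a countable degenerate Ramsey semigroup with no subsemigroup isomorphic to
$T_2$.
\end{proposition}

\begin{proof}
Let $P$ consist of the empty word and all strictly increasing words over $\bbN$
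whose length is at most their first letter, ordered by the prefix relation. Two
incomparable words \emph{interlace} if, after their common prefix is deleted,
neither remainder has all its letters smaller than all letters of the other. Apply
Lemma~\ref{lem:device} to the set $Z$ of interlacing pairs. Extensions of
interlacing words interlace, so $u+v=u\wedge v$ exactly when $u$ and $v$ do not
interlace.

Color $S$ with $k$ colors. By Ramsey's theorem, there is an infinite set
$H\subseteq\{k,k+1,\dotsc\}$ such that the color of an increasing word over $H$ of
length at most $k$ depends only on its length. Two lengths $i<j\le k$ get the same
color. Fix such a word $e$ of length $i$. Extend it by each of infinitely many
blocks of $j-i$ larger letters from $H$, with each block above the preceding one.
These extensions form a monochromatic fan with center $e$.

Suppose that $h\colon T_2\to S$ is an embedding. Its range lies in $P$, and it
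preserves meets. For $i=1,2$, the words $h(ij)$, $j\in\bbN$, properly extend $h(i)$
and have distinct next letters. Choose $j$ so that the next letters in both $h(1j)$
and $h(2j)$ exceed all letters of $h(1)$ and $h(2)$. Then $h(1j)$ and $h(2j)$
interlace, so their sum is not idempotent, a contradiction.
\end{proof}

\begin{theorem}\label{thm:aleph1}
There is a Ramsey semigroup $S$ of cardinality $\aleph_1$ such that $\chi(B)\le4$
for every countable set $B\subseteq S$. In particular, $S$ is degenerate and has no
$4$-tower.
\end{theorem}

\begin{proof}
For $k\ge2$, let $L_k$ be the set of words of length $k$ over $\{1,\dotsc,k\}$. If
$D\subseteq L_k$ has at least two elements and $w$ is their longest common prefix,
the \emph{cells} of $D$ are the nonempty sets of the form
$\set{l\in D}{l\text{ extends }wi}$.

Let $P$ be the semilattice, under intersection, of all functions $D\to\omega_1$,
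where $D\subseteq L_k$ for some $k$. It has no infinite chain. A pair $(u,v)$ of
functions with the same domain $D$ is \emph{admissible} if the domain of $u\cap v$
is empty, is $D$, or is a cell of $D$. Let $Z$ be the set of pairs with equal
domains that are not admissible, and take $S$ from Lemma~\ref{lem:device}. Then
$|S|=\aleph_1$.

If $C$ is a cell of $D$ and $D'\subseteq D$, then $C\cap D'$ is empty, is $D'$, or
is a cell of $D'$. So the restriction of an admissible pair to a common smaller
domain is admissible. It follows that, for $u$ and $v$ with the same domain,
\begin{equation}\label{eq:adm}
u+v=u\cap v\quad\text{if and only if}\quad(u,v)\text{ is admissible}.
\end{equation}

\begin{claim}
If $B\subseteq S$ is countable, then $\chi(B)\le4$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $B\cap P$ is closed under restrictions. Enumerate the ordered
pairs that belong to functions in $B\cap P$ in order type at most $\omega$. For
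$u\in B\cap P$ with $|u|\ge2$, let $u^-$ be the restriction of $u$ to a cell of its
domain, chosen so that $u^-$ contains the earliest pair of $u$. By recursion on
$|u|$, color the nonempty functions in $B\cap P$ with two colors so that $u$ and
$u^-$ always differ. Give the empty function a third color.

Let $\seq{b}$ be a fan in $B$ with center $e\in B\setminus\{\emptyset\}$. The
domains of its terms lie in one set $L_k$, so we may assume that they all equal
$D$. By~\eqref{eq:adm}, the domain of $e$ is a cell of $D$. The sets
$b_n\setminus e$ are pairwise disjoint, so for large $n$ the earliest pair of $b_n$
lies in $e$, and $b_n^-=e$. Thus no fan is monochromatic, and
Proposition~\ref{prp:reduce} applies.
\end{proof}

Suppose now that $c$ is a coloring of $S$ with $k\ge2$ colors and no monochromatic
fan. Call a color \emph{abundant} at a word $w$ if, for some nonempty set
$D\subseteq L_k$ of extensions of $w$, there are uncountably many functions
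$D\to\omega_1$ of this color with pairwise disjoint ranges. The case $j=k$ of the
next claim is a contradiction, and completes the proof.

\begin{claim}
For $0\le j\le k$, at least $j+1$ colors are abundant at each word $w\in W_k$ of
length $k-j$.
\end{claim}

\begin{proof}[Proof of the claim]
For $j=0$, use the pigeonhole principle. For $j\ge1$ we combine Zykov's
construction~\cite{Z} with the classical free set argument. By induction, choose for
each $i\le k$ a color $\gamma_i$ abundant at $wi$, with $\gamma_1,\dotsc,\gamma_j$
distinct. Let the family $B_i$ of functions on $D_i$ witness this. The sets $D_i$
are the cells of $D:=D_1\cup\dotsb\cup D_k$. Each $\gamma_i$ is abundant at $w$,
and we will find one more color that is.

For $e\in B_i$, take a maximal family of extensions of $e$ to $D$ that have color
$\gamma_i$ and pairwise intersections $e$. It is finite, since otherwise
\eqref{eq:adm} gives a monochromatic fan. Let $f(e)$ be the union of the ranges of
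its members. By maximality, every extension of $e$ to $D$ of color $\gamma_i$ takes
a value in the finite set $f(e)$ at some point of $D\setminus D_i$.

Let $\xi<\omega_1$. For $i=1,\dotsc,k$ in turn, choose a countably infinite family
$B_i'\subseteq B_i$ whose members take values above $\xi$ and outside $f(e)$ for
all $e\in\bigcup_{l<i}B_l'$. Then, for $i=k,\dotsc,1$ in turn, choose $e_i\in B_i'$
whose range misses $f(e_l)$ for all $l>i$. Both steps are possible because the
ranges in $B_i$ are pairwise disjoint. The function $x:=e_1\cup\dotsb\cup e_k$ takes
no value in $f(e_i)$ outside $D_i$, so $c(x)\ne\gamma_i$ for every $i$. Since $\xi$
was arbitrary, there are uncountably many such functions $x$ with pairwise disjoint
ranges, and uncountably many of these have the same color.
\end{proof}
\end{proof}

\section{Classification by subsemigroups}\label{sec:lists}

By Theorem~\ref{thm:aleph1}, no list of countable semigroups classifies the Ramsey
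semigroups. We prove here that this remains so for semilattices, and that,
consistently, larger semigroups do not help. The construction is again of Zykov's
type. Its use of ladder systems follows incompactness arguments for chromatic
numbers of graphs, such as Shelah's~\cite{Sh}.

\begin{definition}
An uncountable cardinal $\kappa$ \emph{admits guessing} if for each nonempty set
$\Gamma$ there are sets $\Xi$ and $\Delta$, injections $\eta_\delta\colon\bbN\to\Xi$
and elements $\gamma_\delta\in\Gamma$, for $\delta\in\Delta$, such that:
\begin{itemize}
\item[(G1)] for each $g\colon\Xi\to\Gamma$ there is $\delta$ with
$g(\eta_\delta(n))=\gamma_\delta$ for all $n$;
\item[(G2)] for each $D\subseteq\Delta$ with $|D|<\kappa$, there are cofinite sets
$N_\delta\subseteq\bbN$ such that each $\xi\in\Xi$ lies in $\eta_\delta[N_\delta]$
for only finitely many $\delta\in D$.
\end{itemize}
\end{definition}

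\begin{lemma}\label{lem:guess}
The cardinal $\aleph_1$ admits guessing. If $V=L$, then every uncountable cardinal
does.
\end{lemma}

\begin{proof}
For $\aleph_1$, take $|\Xi|>|\Gamma|+\aleph_0$ and use all pairs $(\eta,\gamma)$.
Every $g$ has an infinite fiber, which gives (G1). Given $D=\{\seq{\delta}\}$,
enumerate the union of the ranges of the maps $\eta_{\delta_i}$ as $\seq{\xi}$, and
let $N_{\delta_i}:=\set{n}{\eta_{\delta_i}(n)\notin\{\xi_1,\dotsc,\xi_i\}}$. This
gives (G2).

Assume $V=L$, and let $\Xi$ be a successor cardinal $\lambda>\kappa+|\Gamma|$. By
Jensen's theorems~\cite{J}, there is a stationary set $E\subseteq\lambda$ of
ordinals of cofinality $\omega$ such that $E\cap\beta$ is nonstationary in every
$\beta<\lambda$ of uncountable cofinality, and $\diamondsuit(E)$ holds. Thus there
are functions $g_\delta\colon\delta\to\Gamma$, for $\delta\in E$, such that each
$g\colon\lambda\to\Gamma$ extends $g_\delta$ for stationarily many $\delta\in E$.
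Let $\Delta$ be the set of $\delta\in E$ for which $g_\delta$ is constant on some
increasing cofinal sequence $\eta_\delta\colon\bbN\to\delta$, and let
$\gamma_\delta$ be the constant value. Every $g$ has an unbounded fiber, and some
limit point $\delta\in E$ of this fiber has $g_\delta\subseteq g$. This proves
(G1).

Property (G2) follows from a standard fact: for $\alpha<\beta<\lambda$, the
sequences $\eta_\delta$ with $\delta\in\Delta\cap(\alpha,\beta]$ have pairwise
disjoint tails inside $(\alpha,\beta)$. We recall the proof, by induction on
$\beta$. Successor steps are trivial. For limit $\beta$, take a closed cofinal set
$C\subseteq[\alpha,\beta)$ containing $\alpha$, with no limit point in
$E\cap\beta$. If $\beta\in\Delta$, let $C$ consist of $\alpha$ and a tail of
$\eta_\beta$. Apply the induction hypothesis to each pair of consecutive points of
$C$. The resulting tails are pairwise disjoint and miss $C$.
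\end{proof}

\begin{definition}
A \emph{frame} is a poset $P$ of finite height with a relation $\sees$ such that:
\begin{itemize}
\item[(F1)] each interval $\set{y}{e\le y\le x}$ is a chain;
\item[(F2)] any two elements with a common lower bound have a meet;
\item[(F3)] if $e\sees x$, then $e<x$, and $e\sees y$ whenever $e<y<x$.
\end{itemize}
A \emph{cut} $K$ assigns to each $e\in P$ a finite set $K_e$ of upper covers of
$e$. We write
\[
R_K(x):=\set{e}{e\sees x\text{ and no member of $K_e$ is $\le x$}}.
\]
\end{definition}

\begin{lemma}\label{lem:frames}
Suppose that $\kappa$ admits guessing. For each $k\ge0$ there is a frame $P_k$ such
that:
\begin{enumerate}
\item if $K$ is a cut and $c$ is a finite coloring with $c(e)\ne c(x)$ whenever
$e\in R_K(x)$, then some set $R_K(x)$ has at least $k$ colors, and so $c$ uses at
least $k+1$ colors;
\item for each $B\subseteq P_k$ with $|B|<\kappa$, there is a cut $K$ with
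$|R_K(x)|\le1$ for all $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be a point. Given $P:=P_k$, fix an infinite set $J$ with $|J|\ge|P|$. Let
$\Gamma$ be the set of maps $P\to J\times P$ whose first coordinate is injective,
and take $\Xi,\Delta,\eta_\delta,\gamma_\delta$ for this $\Gamma$. The frame
$P_{k+1}$ consists of mutually incomparable copies of $P$, namely \emph{left}
copies $P^{\xi,j}$ for $(\xi,j)\in\Xi\times J$ and \emph{right} copies $P^\delta$
for $\delta\in\Delta$, together with new maximal elements
$(\delta,e,n)\in\Delta\times P\times\bbN$, called \emph{links}.

The \emph{right end} of the link $x=(\delta,e,n)$ is the copy of $e$ in $P^\delta$.
If $\gamma_\delta(e)=(j,p)$, its \emph{left end} is the copy of $p$ in
$P^{\eta_\delta(n),j}$. The elements strictly below $x$ are those less than or equal
to one of its ends. Put $f\sees x$ if $f$ is the right end of $x$, or if
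$f\sees p'$ for the left end $p'$ of $x$.

Conditions (F1) and (F3) are immediate. Distinct links with the same $\delta$ have
left ends in different copies, and links with different $\delta$ have right ends in
different copies. So the common lower bounds of two distinct elements lie in a
single copy, where they are the common lower bounds of two elements of that copy.
This gives (F2).

(1) The cut and the coloring restrict to each copy. In each left copy, choose an
element $p$ and a set of $k$ colors that occur in $R_K(p)$. For each $\xi$, one set
$C_\xi$ is chosen in $|J|$ of the copies $P^{\xi,j}$. Hence there is
$g(\xi)\in\Gamma$ such that, for each of its values $(j,p)$, all colors of $C_\xi$
occur in $R_K(p)$, with $p$ taken in $P^{\xi,j}$. Take $\delta$ from (G1), and a set
$C$ that equals $C_{\eta_\delta(n)}$ for infinitely many $n$. The copy $P^\delta$
has at least $k+1$ colors, so it has an element $e$ with $c(e)\notin C$. For one of
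these $n$, the link $x:=(\delta,e,n)$ is not in $K_e$, and then $e\in R_K(x)$. Let
$p$ be the left end of $x$. If $f<p$, then every upper cover of $f$ below $x$ is
$\le p$. So $R_K(p)\subseteq R_K(x)$, and $R_K(x)$ has at least $k+1$ colors.

(2) We may assume that $B$ contains the ends of its links. Apply (G2) to the set of
all $\delta$ that occur in links of $B$. Start with the cuts that the induction
hypothesis gives in the individual copies, and enlarge them as follows for each
link $x=(\delta,e,n)\in B$, with left end $p$.

If $n\notin N_\delta$, add $x$ to the set assigned to its right end. Then
$R_K(x)\subseteq R_K(p)$. If $n\in N_\delta$, add to $K_f$, for each $f\sees p$, the
upper cover of $f$ below $p$. Then $R_K(x)$ contains at most the right end of $x$.

Each element is the right end of only finitely many links of the first kind. By
(G2), each left copy contains the left ends of only finitely many links of the
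second kind. Thus all sets $K_f$ remain finite.
\end{proof}

\begin{theorem}\label{thm:semilattice}
If $\kappa$ admits guessing, then there is a Ramsey semilattice $S$ such that
$\chi(B)\le4$ for all $B\subseteq S$ with $|B|<\kappa$. In particular, some Ramsey
semilattice has no countable Ramsey subset.
\end{theorem}

\begin{proof}
Let $P$ be the disjoint union of the frames $P_k$. Let $Z$ be the set of all pairs
$z=\{s,t\}\subseteq P$ such that $r(z):=s\wedge t$ exists and both $s$ and $t$ are
minimal in the set $\set{x>r(z)}{\text{not }r(z)\sees x}$. For $x\in P$ and
$z\in Z$, define
\[
[x]:=\set{y\in P}{y\le x}\cup\set{z'\in Z}{\text{some member of $z'$ is}\le x},
\qquad [z]:=[r(z)]\cup\{z\}.
\]
Let $S$ consist of these sets and the empty set.

\begin{claim}\label{clm:meets}
The family $S$ is closed under intersection and has no infinite chain. If
$x,x'>r$ and $x\wedge x'=r$, then $[x]\cap[x']=[r]$ if and only if $r\sees x$ or
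$r\sees x'$.
\end{claim}

\begin{proof}[Proof of the claim]
If $x,x'\in P$ have no common lower bound, then $[x]\cap[x']=\emptyset$. Otherwise,
let $r:=x\wedge x'$. Every member of $([x]\cap[x'])\setminus[r]$ is a pair
$z=\{s,t\}\in Z$ with $s\le x$, $t\le x'$ and $s,t\not\le r$. We have $r(z)\le r$,
so $s$ and $r$ lie in the chain between $r(z)$ and $x$, and thus $r<s$. Likewise
$r<t$, and so $r(z)=r$. Hence $s$ is the least element $y$ with $r<y\le x$ for which
$r\sees y$ fails, and similarly for $t$ and $x'$. So there is at most one such $z$.
By (F3), there is one exactly when $x,x'>r$ and both $r\sees x$ and $r\sees x'$
fail. Accordingly, $[x]\cap[x']$ is $[z]$ or $[r]$.

A member of $S$ that contains $z\in Z$ includes $[z]$. Any other member meets $[z]$
in the same set as it meets $[r(z)]$. This reduces the remaining intersections to
the case above. Finally, $P$ has no infinite chain, and at most two members of a
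chain in $S$ have the same intersection with $P$.
\end{proof}

Thus $(S,\cap)$ is a semilattice, and it is degenerate by Lemma~\ref{lem:deg}.

Suppose that $c$ is a finite coloring of $S$ with no monochromatic fan, and write
$c(x)$ for $c([x])$. For $e\in P$, let $K_e$ be the set of upper covers $y$ of $e$
for which some $x\ge y$ has $e\sees x$ and $c(x)=c(e)$. By (F1), elements above
distinct upper covers of $e$ have meet $e$. So, by Claim~\ref{clm:meets}, an
infinite set $K_e$ would give a monochromatic fan. Thus $K$ is a cut, and
$c(e)\ne c(x)$ whenever $e\in R_K(x)$. By Lemma~\ref{lem:frames}(1), $c$ uses more
than $k$ colors for every $k$, a contradiction. Hence $S$ is Ramsey.

Now let $B\subseteq S$ with $|B|<\kappa$, and put $B':=\set{x\in P}{[x]\in B}$. By
Lemma~\ref{lem:frames}(2), there is a cut $K$ with $|R_K(x)|\le1$ for all
$x\in B'$. By recursion on height, color the sets $[x]$, for $x\in B'$, with two
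colors so that $[x]$ and $[e]$ differ whenever $e\in R_K(x)\cap B'$. Give the sets
$[z]$, for $z\in Z$, a third color, and give $\emptyset$ a fourth.

Consider a monochromatic fan in $B$. Its center is not $\emptyset$. Nor is it
$[z]$ for $z=\{s,t\}$: every strictly larger member of $S$ contains $s$ or $t$, and
$[z]$ contains neither. So the center is $[e]$ and the terms are $[x_n]$, with
$e,x_n\in B'$. By Claim~\ref{clm:meets}, we have $e\sees x_n$ for all but at most
one $n$. Each member of $K_e$ is below at most one $x_n$. Hence $e\in R_K(x_n)$ for
some $n$, a contradiction. Proposition~\ref{prp:reduce} now gives $\chi(B)\le4$.
The last assertion follows from Lemma~\ref{lem:guess}.
\end{proof}

\begin{corollary}
Consider the assertion that there is a set $\mathcal{L}$ of semigroups such that a
semigroup is Ramsey if and only if it includes a copy of a member of $\mathcal{L}$.
This assertion is false if $V=L$, even for semilattices. It is true if there is a
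strongly compact cardinal.
\end{corollary}

\begin{proof}
The assertion holds if and only if, for some cardinal $\kappa$, every Ramsey
semigroup has a Ramsey subsemigroup of cardinality less than $\kappa$. If $V=L$,
Lemma~\ref{lem:guess} and Theorem~\ref{thm:semilattice} refute this.

The other part is the usual compactness argument. Let $\kappa$ be strongly compact,
and suppose that $S$ has no Ramsey subsemigroup of cardinality less than $\kappa$.
For each $X\subseteq S$ with $|X|<\kappa$, choose a coloring
$c_X\colon X\to\{1,\dotsc,k_X\}$ with no monochromatic proper IP subset. Take a fine
$\kappa$-complete ultrafilter on the family of these sets $X$. The number $k_X$ is
the same for almost all $X$. Let $c(s)$ be the value of $c_X(s)$ for almost all
$X$. A countable $c$-monochromatic set is $c_X$-monochromatic for almost all $X$,
and so is not a proper IP set. Thus $S$ is not Ramsey.
\end{proof}

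\end{document}
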